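\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\title{\bf Uniqueness of Heavy Black Strings on Cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the uniform black string is the only static, neutral, $SO(d-1)$ symmetric black object on the cylinder $\R^{d-1}\times S^1$, $d\geq 4$, above an explicit mass, and also below an explicit temperature. No assumption is made on the number or topology of the horizons, on reflection symmetry, or on closeness to a known solution. This establishes a conjecture of Albertini, Platt and Wiseman for spherically symmetric solutions, in every dimension. We also prove that the relative tension of any such black object obeys $n\leq 1/(d-2)$, with equality only for the uniform string. Both results follow from the Einstein equations along the level curves of the lapse times the area of the symmetry spheres. As a consequence, no branch of spherically symmetric non-uniform strings or localized black holes extends to infinite mass in the $(M,n)$ phase diagram.
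\end{abstract}

\tableofcontents

\section{Introduction}

Static and neutral black objects on a cylinder $\R^{d-1}\times S^1$ can be displayed in a phase diagram whose axes are the mass $M$ and the relative tension $n$ \cite{HO1,KSP}. For solutions that are spherically symmetric in $\R^{d-1}$, Harmark and Obers \cite{HO2} derived a common ansatz for the metric, the first law of thermodynamics, and the existence of copies of every solution. These results do not say where in the diagram solutions exist. Accordingly, Ref.~\cite{HO2} listed six possible scenarios, several of them with non-uniform strings of arbitrarily large mass.

A good deal has since been learned about particular branches. The known ones are:
\begin{itemize}
\item The uniform black strings, which exist for all masses.
\item The non-uniform black strings \cite{Gubser,Wiseman}, which emerge from the Gregory-Laflamme point \cite{GL}, and their copies.
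\item The localized black holes, and arrays of these with equal or unequal masses \cite{HO2,DHMO}.
\end{itemize}
Numerical work and the large $d$ expansion \cite{KW,KMA,ELMST} strongly support Kol's proposal \cite{Kol02} that the non-uniform string and black hole branches merge. In each dimension studied, the uniform string is the only one of these solutions found at large mass. However, following the known branches cannot exclude others.

Albertini, Platt and Wiseman \cite{APW} conjectured, for $d=4$, that the uniform string is the only static black hole of a given mass once the circle is small enough. They proved the analogous statement for a scalar toy model. For gravity they considered spherically symmetric, reflection symmetric strings in a cavity, and bounded a norm of certain Kaluza-Klein modes by the size of the circle. Albertini and Platt \cite{AP} then proved, again for spherically symmetric strings in a cavity with $d=4$, that there is no other solution in a small Sobolev neighborhood of the uniform string. To our knowledge these are the strongest results so far. They leave open the existence of heavy solutions far from the uniform string, and they do not apply to localized black holes.

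In this paper we prove global uniqueness, for all $d\geq4$, without a cavity, and for any number and topology of horizons. Let $L$ be the circumference of the cylinder. We show that a spherically symmetric solution is a uniform string as soon as it is at least as heavy as the uniform string with horizon radius
\begin{equation}
\label{rstar}
r_* = 10^4\,(d-2)\,L \ .
\end{equation}
We do assume spherical symmetry, as in \cite{HO2}. Some assumption of this kind is needed, since the sequences of Kaluza-Klein bubbles and black holes of \cite{EHO} are regular static solutions of arbitrarily large mass.

The paper is arranged in the following way. In Section \ref{secclass} we recall the phase diagram and define the class of solutions.

In Section \ref{secflow} we write the Einstein equations as flow equations along the level curves of $W=Nr^{d-2}$, where $N$ is the lapse and $r$ the radius of the sphere. Level set arguments for static metrics go back to Israel \cite{Israel} (see also \cite{AM}), who used the lapse. The function $W$ has two advantages here. It vanishes both on the horizon and on the axis, so strings and holes are treated together, and its Hessian is fixed by first derivatives of $N$ and $r$. The same function enters Kol's treatment of linear perturbations of the string \cite{Kol06}.

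In Section \ref{sectension} we prove that $n\leq 1/(d-2)$, with equality only for the uniform string. This inequality has been observed for the known spherically symmetric branches (see e.g.\ \cite{EHO}), but we are not aware of an earlier proof.

In Section \ref{secmass} we prove uniqueness for large masses. As in the toy model of \cite{APW}, non-uniformity is eventually excluded by a Poincar\'e inequality on a short circle. The main work is to show, from the asymptotic data alone, that the circle stays short all the way in to the horizon. In Section \ref{sectemp} we extend the result to low temperatures.

Section \ref{seccons} gives the consequences for the phase diagram, and Section \ref{secconcl} concludes. Appendix \ref{appgrad} proves two gradient bounds, and Appendix \ref{appcheck} compares our two main identities with known results.

\section{Phase diagram and class of solutions}
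\label{secclass}

Throughout we use the abbreviations
\begin{equation}
p=d-2\geq 2 \ , \qquad \alpha=\frac{p-1}{p}\ , \qquad \gamma=\frac{p+1}{p} \ .
\end{equation}
Thus $\alpha+\gamma=2$, $\alpha\geq 1/2$, $\gamma\leq 3/2$ and $\alpha\gamma<1$. We consider vacuum metrics
\begin{equation}
\label{metric}
ds^2=-N^2dt^2+g_{ab}\,dx^adx^b+r^2d\Omega_p^2 \ ,
\end{equation}
where $g_{ab}$ is a Riemannian metric on a connected surface $\Sigma$ with boundary, and $N$ and $r$ are smooth positive functions on the interior of $\Sigma$. By a {\sl solution} we mean such a metric with the following two properties.

\begin{itemize}
\item[(i)] {\sl Regularity.} The boundary of $\Sigma$ consists of finitely many pieces of horizon, where $N=0$, and of axis, where $r=0$. There is at least one horizon. The metric is smooth at the axis. The $i$'th horizon has constant surface gravity $\kappa_i=|\nabla N|>0$, and the Euclidean metric with time period $2\pi/\kappa_i$ is smooth near it. The temperatures $T_i=\kappa_i/2\pi$ need not be equal.

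\item[(ii)] {\sl Asymptotics.} Outside a compact set, $\Sigma$ is a half-cylinder with coordinates $(r,z)$, where $z$ has period $L$, and
\begin{equation}
\label{asym}
N^2\simeq 1-\frac{c_t}{r^{p-1}} \ , \quad
g_{zz}\simeq 1+\frac{c_z}{r^{p-1}} \ , \quad
g_{rr}\simeq 1+\frac{c_r}{r^{p-1}} \ , \quad
g_{rz}\simeq 0 \ .
\end{equation}
Here $c_t,c_z,c_r$ are constants, and the $j$'th derivatives of the omitted terms are $o(r^{1-p-j})$ for $j=0,1,2$.
\end{itemize}
Nothing further is assumed about the topology of $\Sigma$.

The mass and the relative tension (called the relative binding energy in \cite{HO1,HO2}) are
\begin{equation}
\label{Mn}
M=\frac{\Omega_pL}{16\pi G_{\rm N}}\,(p\,c_t-c_z) \ , \qquad
n=\frac{c_t-p\,c_z}{p\,c_t-c_z} \ ,
\end{equation}
with $\Omega_p$ the volume of the unit $p$-sphere \cite{HO1,KSP}. The uniform black string is
\begin{equation}
\label{ubs}
N^2=1-\frac{r_0^{p-1}}{r^{p-1}} \ , \qquad g_{ab}\,dx^adx^b=\frac{dr^2}{N^2}+dz^2 \ .
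\end{equation}
It has $c_t=r_0^{p-1}$, $c_z=0$ and $n=1/p$.

\section{Derivation of flow equations}
\label{secflow}

\subsection{Einstein equations}

Define
\begin{equation}
u=\log N \ , \qquad \psi=\log r \ , \qquad W=Nr^p \ , \qquad w=\log W=u+p\psi \ .
\end{equation}
Let $\nabla$, $dA$ and $K$ be the covariant derivative, area element and Gauss curvature of $g_{ab}$. The vacuum equations for \eqref{metric} are
\begin{equation}
\label{einstein}
\nabla\cdot(W\nabla u)=0 \ , \quad
\nabla\cdot(W\nabla\psi)=\frac{(p-1)W}{r^2} \ , \quad
Kg_{ab}=\frac{\nabla_a\nabla_bN}{N}+p\,\frac{\nabla_a\nabla_br}{r} \ .
\end{equation}
They imply
\begin{equation}
\label{hess}
\nabla^2W=\frac{p(p-1)W}{r^2} \ , \qquad
\nabla_a\nabla_bw=Kg_{ab}-\partial_au\,\partial_bu-p\,\partial_a\psi\,\partial_b\psi \ .
\end{equation}
In particular $W$ has no interior local maximum. It vanishes on the boundary of $\Sigma$ and diverges at infinity, so each level set of $w$ is a non-empty compact subset of the interior.

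The vector field $W\nabla u=r^p\nabla N$ is conserved. Evaluating its flux at infinity and on the boundary gives the Komar integral
\begin{equation}
\label{komar}
Q=\frac{p-1}{2}\,c_tL=\sum_i\kappa_i\int_{\text{horizon } i} r^p\,d\ell>0 \ ,
\end{equation}
where $d\ell$ is arc length. We also need the bounds
\begin{equation}
\label{gradb}
|\nabla r|\leq 1 \ , \qquad |\nabla N|\leq\kappa\equiv\max_i\kappa_i \ .
\end{equation}
They hold for every solution and are proved in Appendix \ref{appgrad}.

\subsection{Equations along the level curves}

At a point where $\nabla w\neq0$, let $e_1=\nabla w/|\nabla w|$ and let $e_2$ be a unit tangent to the level curve. We introduce the derivatives $D=|\nabla w|^{-1}e_1$ and $D_\perp=|\nabla w|^{-1}e_2$, so that $Dw=1$ and $D_\perp w=0$, and the dimensionless functions
\begin{equation}
\nu=Du \ , \qquad \tau=D_\perp u \ , \qquad Z=\frac{p^2}{r^2|\nabla w|^2} \ .
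\end{equation}
The function $\tau$ measures the non-uniformity. Since $pD\psi=1-\nu$ and $pD_\perp\psi=-\tau$, the bound $|\nabla r|\leq1$ reads
\begin{equation}
\label{disc}
(1-\nu)^2+\tau^2\leq Z \ .
\end{equation}

Write $\mathcal K=K/|\nabla w|^2$. The components of the Hessian \eqref{hess} in the frame $(e_1,e_2)$ are
\begin{equation}
\frac{w_{11}}{|\nabla w|^2}=\mathcal K-\nu^2-\frac{(1-\nu)^2}{p} \ , \quad
\frac{w_{12}}{|\nabla w|^2}=\frac{\tau}{p}-\gamma\nu\tau \ , \quad
\frac{w_{22}}{|\nabla w|^2}=\mathcal K-\gamma\tau^2 \ .
\end{equation}
The first equation of \eqref{hess} says that $w_{11}+w_{22}=(\alpha Z-1)|\nabla w|^2$. This determines the curvature,
\begin{equation}
\label{Keq}
2\mathcal K=\alpha(Z-1)-\frac{2\nu}{p}+\gamma(\nu^2+\tau^2) \ .
\end{equation}
The geodesic curvature $k=\nabla\cdot e_1=w_{22}/|\nabla w|$ of the level curve then obeys
\begin{equation}
\label{keq}
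K=k|\nabla w|+\gamma\,(e_2u)^2 \ , \qquad
\frac{2k}{|\nabla w|}=\alpha(Z-1)-\frac{2\nu}{p}+\gamma(\nu^2-\tau^2) \ .
\end{equation}
Using $D\log|\nabla w|=w_{11}/|\nabla w|^2$ and $D_\perp\log|\nabla w|=w_{12}/|\nabla w|^2$ we also find
\begin{equation}
\label{Zeq}
D\log Z=\alpha(1-Z)+\gamma(\nu^2-\tau^2) \ , \qquad D_\perp\log Z=2\gamma\nu\tau \ .
\end{equation}
Eliminating $\tau^2$ by means of \eqref{disc} gives an inequality in which the non-uniformity no longer appears,
\begin{equation}
\label{Zineq}
D\log Z\geq 2(1-Z)-2\gamma\,\nu(1-\nu) \ .
\end{equation}

\subsection{The outer region and averages}
\label{secouter}

We do not know in advance that the level sets are smooth or connected. By \eqref{asym} they are single circles for large $w$, with $Z\to1$. Let $w_*\geq-\infty$ be the infimum of all $w_0$ such that $\nabla w\neq0$ and $Z<4$ wherever $w\geq w_0$. We call $\{w\geq w_*\}$ the {\sl outer region}. If $w_*=-\infty$ it is the whole interior of $\Sigma$.

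Suppose $w_*$ is finite. Since $W$ has no local maximum, every point with $w=w_*$ is a limit of points with $w>w_*$, so $\nabla w\neq0$ and $Z\leq4$ there as well. By compactness and the definition of $w_*$,
\begin{equation}
\label{stop}
\max_{w=w_*}Z=4 \qquad \text{if } w_*>-\infty \ .
\end{equation}
In either case the flow of $D$ shows that every level in the outer region is a single smooth circle.

On these circles we define the flux and the average
\begin{equation}
F(w)=\oint|\nabla W|\,d\ell \ , \qquad \av f=\frac1F\oint f\,|\nabla W|\,d\ell \ ,
\end{equation}
and write $\Cov(f,h)=\av{fh}-\av f\av h$ and $\Var f=\Cov(f,f)$. A prime denotes $d/dw$. By \eqref{hess} we have $\nabla\cdot(f\nabla W)=W|\nabla w|^2(Df+\alpha Zf)$. Integrating between two levels gives $(F\av f)'=F\av{Df+\alpha Zf}$, that is,
\begin{equation}
\label{transport}
F'=\alpha\av ZF \ , \qquad \av f'=\av{Df}+\alpha\Cov(f,Z) \ .
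\end{equation}
For Lipschitz $f$ this holds for almost every $w$. A non-decreasing function $\phi(Z)$ has non-negative covariance with $Z$, so
\begin{equation}
\label{cheb}
\av{\phi(Z)}'\geq\av{D\phi(Z)} \ .
\end{equation}

The flux of $W\nabla u$ through a level is $F\av\nu=Q$. The difference $F-Q$ is the flux of $pW\nabla\psi=pNr^{p-1}\nabla r$. This field has positive divergence and vanishes on the boundary of $\Sigma$, so $F>Q$. Together with \eqref{transport} and \eqref{disc} we get
\begin{equation}
\label{nubar}
\bar\nu\equiv\av\nu=\frac QF\in(0,1) \ , \qquad
\bar\nu'=-\alpha\av Z\bar\nu \ , \qquad
\av Z\geq(1-\bar\nu)^2 \ .
\end{equation}
Finally, for $w\to\infty$ we have $W\sim r^p$ and $F\sim pLr^{p-1}$, and
\begin{equation}
\label{limits}
\frac{F^{1/\alpha}}{W}\to(pL)^{1/\alpha} \ , \qquad Z\to1 \ , \qquad u,\ \nu=O(r^{1-p}) \ .
\end{equation}

\section{Bound on the relative tension}
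\label{sectension}

In this section we prove the following statement, which holds for all masses.

\begin{itemize}
\item[$\blacktriangleleft$] {\bf Tension Bound}\newline
Every solution has $M>0$ and $n\leq1/(d-2)$. Equality holds if and only if the solution is a uniform black string.
\end{itemize}

The proof applies the Gauss-Bonnet theorem for each level of a function and integrates over the levels. This device is familiar from work on scalar curvature, see e.g.\ \cite{Stern}.

\subsection{Proof of the inequality}

Here we use all of $\Sigma$, and not only the outer region. Let $\Sigma_w$ be the set where $W\geq e^w$, and define
\begin{equation}
J(w)=\int_{\Sigma_w}K\,dA \ .
\end{equation}
The curvature $K$ is bounded up to the boundary, being a sectional curvature of the smooth Euclidean metric. At infinity \eqref{asym} gives
\begin{equation}
\label{Kasym}
K=-\frac{p(p-1)\,c_z}{2r^{p+1}}+o(r^{-p-1}) \ .
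\end{equation}
Hence $J$ is bounded, and
\begin{equation}
\label{Jlim}
\lim_{w\to-\infty}e^wJ=0 \ , \qquad \lim_{w\to\infty}e^wJ=-\frac{p-1}{2}\,c_zL \ .
\end{equation}

Let $w$ be a regular value, which by Sard's theorem is true of almost every $w$. Every component of $\Sigma_w$ is unbounded, because $W$ has no local maximum. As there is only one asymptotic region, $\Sigma_w$ is connected. When cut off at large $r$ it has at least two boundary circles, so its Euler characteristic obeys $\chi(w)\leq0$. The total geodesic curvature of the cutoff circle tends to zero, and the Gauss-Bonnet theorem gives
\begin{equation}
\label{GB}
\oint k\,d\ell=J(w)+2\pi|\chi(w)| \ ,
\end{equation}
where the integral runs over all components of the level set.

Since $\nabla^2W>0$, the Hessian of $W$ never vanishes. The critical points of $W$ therefore lie locally on a smooth curve and have zero area. By the coarea formula $J$ is locally absolutely continuous, and \eqref{keq} and \eqref{GB} give, for almost every $w$,
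\begin{equation}
-J'=\oint\frac{K}{|\nabla w|}\,d\ell=J+2\pi|\chi|+\gamma\oint\frac{(e_2u)^2}{|\nabla w|}\,d\ell \ .
\end{equation}
We multiply by $e^w$ and integrate, using the first limit in \eqref{Jlim}:
\begin{equation}
\label{Jid}
-e^wJ(w)=2\pi\int_{-\infty}^we^{s}|\chi(s)|\,ds+\gamma\int_{\Sigma\setminus\Sigma_w}W(e_2u)^2\,dA\ \geq\ 0 \ .
\end{equation}
For $w\to\infty$ this becomes
\begin{equation}
\label{czid}
\frac{p-1}{2}\,c_zL=2\pi\int_{-\infty}^\infty e^{s}|\chi(s)|\,ds+\gamma\int_\Sigma W(e_2u)^2\,dA \ .
\end{equation}
Thus $c_z\geq0$.

Next, inserting $Z\geq1-2\nu$ in \eqref{Keq} gives $K\geq-\nabla u\cdot\nabla w$. At infinity this says that $c_z\leq c_t$, so $M>0$ by \eqref{Mn} and \eqref{komar}. The inequality $n\leq1/p$ now follows from
\begin{equation}
1-pn=\frac{(p^2-1)\,c_z}{p\,c_t-c_z} \ .
\end{equation}

\subsection{The case of equality}
\label{secrigid}

Suppose $c_z=0$. Then \eqref{czid} and \eqref{Jid} show that $\tau=0$ and $J=0$. In the outer region $u$ and $\psi$ are thus functions of $w$ alone. By \eqref{Zeq} and \eqref{keq} so are $Z$, $|\nabla w|$ and $k$. Since $\chi=0$ there, \eqref{GB} forces $k=0$.

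It follows that $g_{ab}\,dx^adx^b=d\rho^2+dz^2$ in the outer region, with $N$ and $r$ functions of $\rho$. The metric is then the product of a circle and a $d$-dimensional spherically symmetric vacuum metric. By Birkhoff's theorem it is \eqref{ubs}, with $r_0^{p-1}=c_t>0$. For this metric
\begin{equation}
r|\nabla w|=\frac{(p+1)N}{2}+\frac{p-1}{2N}\geq\sqrt{p^2-1} \ ,
\end{equation}
so $Z\leq4/3$. By \eqref{stop} we have $w_*=-\infty$, and the solution is the uniform string everywhere. This proves the Tension Bound.

\subsection{Consequence for the level curves}

In the outer region $\chi=0$, so \eqref{GB} and \eqref{Jid} give $\oint k\,d\ell\leq0$. Since $\oint k\,d\ell=(F/W)\av{k/|\nabla w|}$, the second equation of \eqref{keq} yields
\begin{equation}
\av Z\leq1+\frac{\av{2\nu-(p+1)\nu^2}}{p-1}+\frac{p+1}{p-1}\av{\tau^2} \ .
\end{equation}
The middle term is at most $1/(p^2-1)$, and also at most $2\bar\nu$. We obtain
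\begin{equation}
\label{Zbar}
\av Z\leq\frac43+3\av{\tau^2} \ , \qquad \av Z\leq1+2\bar\nu+3\av{\tau^2} \ .
\end{equation}
So $\av Z$ can be large only on a level that is far from uniform.

\section{Uniqueness for large masses}
\label{secmass}

We now come to the main result.

\begin{itemize}
\item[$\blacktriangleleft$] {\bf Large Mass Uniqueness Theorem}\newline
Let $d\geq4$. Every solution with mass
\begin{equation}
\label{Mstar}
M\geq M_*\equiv\frac{(d-2)\,\Omega_{d-2}\,L}{16\pi G_{\rm N}}\,r_*^{d-3} \ , \qquad r_*=10^4(d-2)L \ ,
\end{equation}
is a uniform black string.
\end{itemize}

For $d=4$ the condition is $G_{\rm N}M\geq10^4L^2$.

Define
\begin{equation}
F_*=\frac{p-1}{2}\,L\,r_*^{p-1} \ ,
\end{equation}
and call a level of the outer region {\sl good} if $F\geq F_*$ on it. Since $F$ is increasing, all levels outside a good level are good. If $M\geq M_*$, then $c_z\geq0$ and \eqref{Mn} give $c_t\geq r_*^{p-1}$. Hence $F>Q\geq F_*$, and every level of the outer region is good.

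The proof has four steps. We show that good levels are short, that they are nearly uniform on average, that the outer region cannot end on a good level, and finally that the solution is exactly uniform. The first three steps make no assumption on the mass.

\subsection{Good levels are short}

We parametrize each level by an angle $\theta$ of period $2\pi$, with $d\theta=2\pi|\nabla W|\,d\ell/F$. Then $\av{\cdot}$ is the ordinary average over $\theta$, and
\begin{equation}
\label{eps}
\partial_\theta=\epsilon\,D_\perp \ , \qquad \epsilon(w)\equiv\frac{F}{2\pi W} \ .
\end{equation}
Since $d\ell/r=\epsilon\sqrt Z\,d\theta/p$, the quantity $\epsilon\sqrt Z$ measures the size of the circle relative to that of the sphere. We claim that on every good level
\begin{equation}
\label{short}
\epsilon\sqrt Z\leq\frac1{100} \ , \qquad \min Z\geq\frac34\max Z \ .
\end{equation}

\subsubsection*{An almost monotonic quantity}

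Let $\hat Z=\exp\av{\log Z}$ and define
\begin{equation}
Y(w)=\frac{F^{1/\alpha}\,\hat Z^{1/2}}{W} \ .
\end{equation}
By \eqref{limits}, $Y\to(pL)^{1/\alpha}$ at infinity. From \eqref{transport}, \eqref{cheb} and \eqref{Zineq} we find
\begin{equation}
\label{Ymono}
(\log Y)'\geq\av Z-1+\tfrac12\av{D\log Z}\geq-\gamma\av{\nu(1-\nu)} \ .
\end{equation}
We bound the integral of $\av{\nu(1-\nu)}$ from an arbitrary level of the outer region out to infinity. As $\bar\nu$ is decreasing, the range of integration consists of a possibly empty interval where $\bar\nu\geq1/2$, followed by one where $\bar\nu\leq1/2$.

On the interval where $\bar\nu\leq1/2$ we use concavity and \eqref{nubar},
\begin{equation}
\av{\nu(1-\nu)}\leq\bar\nu(1-\bar\nu)\leq\frac{\bar\nu\av Z}{1-\bar\nu}=\frac1\alpha\big(\log(1-\bar\nu)\big)' \ .
\end{equation}
This interval contributes at most $\alpha^{-1}\log2$.

On the interval where $\bar\nu\geq1/2$ we use the function $\phi(Z)=\min(\sqrt Z,1/2)$, which satisfies
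\begin{equation}
\label{phi}
\nu(1-\nu)\leq D\phi(Z)+Z
\end{equation}
almost everywhere. Indeed, on the set $Z\geq1/4$ we have $D\phi=0$ almost everywhere and $\nu(1-\nu)\leq1/4\leq Z$. Where $s=\sqrt Z<1/2$, we have $|1-\nu|\leq s$ by \eqref{disc}, so $\nu(1-\nu)\leq s(1-s)$. Then \eqref{Zineq} gives
\begin{equation}
Ds\geq s\big(1-s^2-\gamma s(1-s)\big)=s(1-s)\Big(1-\frac sp\Big)\geq\nu(1-\nu)-Z \ .
\end{equation}
Averaging \eqref{phi} and using \eqref{cheb} and \eqref{transport}, we get
\begin{equation}
\av{\nu(1-\nu)}\leq\av{\phi(Z)}'+\frac1\alpha(\log F)' \ .
\end{equation}
Here $0\leq\phi\leq1/2$ and $Q<F\leq2Q$, so this interval contributes at most $1/2+\alpha^{-1}\log2$.

Inserting both contributions in \eqref{Ymono}, with $\gamma\leq3/2$ and $\gamma/\alpha\leq3$, we conclude that throughout the outer region
\begin{equation}
\label{Ybound}
Y\leq e^{\gamma/2}\,4^{\gamma/\alpha}\,(pL)^{1/\alpha}\leq136\,(pL)^{1/\alpha} \ .
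\end{equation}

\subsubsection*{From the average to a pointwise bound}

Since $1/\alpha=1+1/(p-1)$, the bound \eqref{Ybound} gives on a good level
\begin{equation}
\epsilon\,\hat Z^{1/2}=\frac{Y}{2\pi F^{1/(p-1)}}
\leq\frac{136}{2\pi}\Big(\frac{2p}{p-1}\Big)^{\frac1{p-1}}\frac{pL}{r_*}
\leq\frac{544}{2\pi\cdot10^4}<\frac1{115} \ .
\end{equation}
Put $y=1/(\epsilon\sqrt Z)$. At some point of the level $Z=\hat Z$, and there $y>115$. By \eqref{disc} and $Z\leq4$ we have $|\tau|\leq\sqrt Z$ and $|\nu|\leq3$. Hence \eqref{Zeq} and \eqref{eps} give
\begin{equation}
|\partial_\theta y|=\frac{\gamma|\nu\tau|}{\sqrt Z}\leq\frac92 \ .
\end{equation}
Two values of $y$ on the level thus differ by at most $9\pi/2<15$. It follows that $y\geq100$ everywhere on it, and that $\max Z/\min Z\leq1.15^2<4/3$. This proves \eqref{short}.

\subsection{Bound on the non-uniformity}

Consider the quantity
\begin{equation}
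H(w)=F\Cov(u,\nu)=F\av{u\nu}-Q\av u \ .
\end{equation}
The first term is the flux of $uW\nabla u$, whose divergence is $W|\nabla u|^2$. Its derivative is therefore $F\av{\nu^2+\tau^2}$. Differentiating the second term with \eqref{transport}, we obtain the exact identity
\begin{equation}
\label{Hid}
H'=F\left[\Var\nu+\av{\tau^2}-\alpha\bar\nu\Cov(u,Z)\right] \ .
\end{equation}
This is a non-linear counterpart of the quadratic action for the Gregory-Laflamme mode in \cite{Kol06}, as we show in Appendix \ref{appcheck}.

The Poincar\'e inequality on the circle reads $\Var f\leq\av{(\partial_\theta f)^2}$. Applied to $u$ and $Z$, using \eqref{Zeq}, it gives
\begin{equation}
\label{poinc}
\Var u\leq\epsilon^2\av{\tau^2} \ , \qquad \Var Z\leq4\gamma^2\epsilon^2\av{Z^2\nu^2\tau^2} \ .
\end{equation}
On a good level the Cauchy-Schwarz inequality and \eqref{short} then give
\begin{equation}
\label{covb}
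\alpha\,|\Cov(u,Z)|\leq2\alpha\gamma\,\max\big(\epsilon^2Z|\nu|\big)\,\av{\tau^2}\leq6\cdot10^{-4}\av{\tau^2} \ .
\end{equation}
In particular
\begin{equation}
\label{Hmono}
H'\geq\frac34F\av{\tau^2} \ .
\end{equation}

We also need the size of $H$. From \eqref{poinc}, $\Var\nu\leq\av{(1-\nu)^2}$ and \eqref{disc} we get
\begin{equation}
\label{Hsize}
|H|\leq F\epsilon\sqrt{\av{\tau^2}\av{(1-\nu)^2}}\leq\frac12F\epsilon\av Z\leq\frac F{100} \ ,
\end{equation}
where the last step uses \eqref{short} and $Z\leq4$. Moreover, $H=O(r^{1-p})\to0$ at infinity by \eqref{limits}. We integrate \eqref{Hmono} outwards from a good level $w_0$ and use that $F$ is increasing. The result is
\begin{equation}
\label{taub}
\int_{w_0}^\infty\av{\tau^2}\,dw\leq\frac43\,\frac{|H(w_0)|}{F(w_0)}\leq\frac1{75} \ .
\end{equation}

\subsection{The outer region cannot end on a good level}
\label{secnoend}

Suppose that $w_*$ is finite and that this level is good. By \eqref{stop} and \eqref{short} we have $Z\geq3$ on all of it.

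Since $2\gamma\nu(1-\nu)\leq3/4$, the inequality \eqref{Zineq} implies $D\log Z\geq-2Z$, or $D(1/Z)\leq2$. Following the flow of $D$ outwards, we find
\begin{equation}
\frac1Z\leq\frac13+\frac16=\frac12 \qquad\text{for}\quad w_*\leq w\leq w_*+\frac1{12} \ .
\end{equation}
On these levels $\av Z\geq2$, so the first inequality in \eqref{Zbar} gives $\av{\tau^2}\geq2/9$. Therefore
\begin{equation}
\int_{w_*}^\infty\av{\tau^2}\,dw\geq\frac1{12}\cdot\frac29=\frac1{54} \ ,
\end{equation}
which contradicts \eqref{taub}.

\subsection{Completion of the proof}
\label{secend}

Assume now that every level of the outer region is good, as is the case for $M\geq M_*$. By Section \ref{secnoend} we have $w_*=-\infty$, so the whole interior of $\Sigma$ is foliated by circles and $\chi=0$ for all $w$.

For $w\to-\infty$ the flux $F$ decreases to a limit that is at least $Q>0$, and so $\epsilon\to\infty$. From \eqref{Hsize} and \eqref{short},
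\begin{equation}
|H|\leq\frac12F\epsilon\av Z\leq\frac{F}{2\cdot10^4\,\epsilon}\to0 \ .
\end{equation}
Thus $H$ tends to zero at both ends, and \eqref{Hmono} forces $\tau=0$ everywhere. The identity \eqref{czid} gives $c_z=0$, and by Section \ref{secrigid} the solution is the uniform black string. This proves the Large Mass Uniqueness Theorem.

\section{Uniqueness for low temperatures}
\label{sectemp}

The same estimates give a statement in which the temperature is specified instead of the mass.

\begin{itemize}
\item[$\blacktriangleleft$] {\bf Low Temperature Uniqueness Theorem}\newline
Let $d\geq4$. Every solution whose horizons all have temperature
\begin{equation}
\label{Tstar}
T_i\leq T_*\equiv\frac{10^{-8}}{\sqrt{d-2}\;L}
\end{equation}
is a uniform black string.
\end{itemize}

Consider a solution that is not a uniform string. We first find a level on which $r/N$ is bounded in terms of $L$, and then deduce a lower bound on $\kappa$.

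By Section \ref{secend} some level of the outer region has $F<F_*$. Hence $Q<F_*$, and there is a good level $w_1$ with $F(w_1)=2F_*$. For $w\geq w_1$ we have $\bar\nu<1/2$, so \eqref{nubar} gives
\begin{equation}
\label{intnu}
\int_{w_1}^\infty\bar\nu\,dw\leq\frac1\alpha\int_0^{1/2}\frac{d\bar\nu}{(1-\bar\nu)^2}\leq2 \ .
\end{equation}
Now $\big(\log(F^{1/\alpha}/W)\big)'=\av Z-1$. By the second inequality in \eqref{Zbar}, together with \eqref{intnu} and \eqref{taub}, its integral from $w_1$ to infinity is at most $4.04$. Using \eqref{limits} and $2F_*\leq pLr_*^{p-1}$ we obtain
\begin{equation}
w_1\leq p\log r_*+4.04 \ .
\end{equation}

Similarly, $\av u'=\bar\nu+\alpha\Cov(u,Z)$, so \eqref{intnu}, \eqref{covb} and \eqref{taub} give $\av u\geq-2.001$ at $w_1$. Since $|\partial_\theta u|=\epsilon|\tau|\leq1/100$, we have $u\geq-2.04$ on the whole level. It follows that
\begin{equation}
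\label{rN}
\frac rN=e^{w/p-\gamma u}\leq e^{5.08}\,r_*<161\,r_* \qquad\text{for } w=w_1 \ .
\end{equation}

The Laplacian of the Euclidean metric acts on functions on $\Sigma$ as $\Delta_Ef=W^{-1}\nabla\cdot(W\nabla f)$. From \eqref{einstein},
\begin{equation}
\Delta_E\,r^2=2(p-1)+4|\nabla r|^2 \ , \qquad \Delta_EN^2=4|\nabla N|^2 \ .
\end{equation}
By \eqref{gradb} the function
\begin{equation}
f=r^2-\frac{p-1}{2\kappa^2}\,N^2
\end{equation}
is therefore subharmonic. Points of the horizon and axis are interior points of the local Euclidean geometry, and $f$ is smooth there. By the strong maximum principle, the maximum of $f$ over the compact set $W\leq e^{w_1}$ is attained on the level $w_1$. This maximum is non-negative, since $f\geq0$ on the horizon. Combining this with \eqref{rN} and $p-1\geq p/2$ gives
\begin{equation}
\frac\kappa{2\pi}\geq\frac{\sqrt{(p-1)/2}}{2\pi\cdot161\,r_*}\geq\frac1{4\pi\cdot161\cdot10^4\sqrt p\,L}>T_* \ .
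\end{equation}
So at least one horizon is hotter than $T_*$, which proves the theorem.

\section{Consequences for the phase diagram}
\label{seccons}

\subsection{The allowed region}

Apart from the uniform strings, all solutions obey
\begin{equation}
\label{region}
0<M<M_* \ , \qquad n<\frac1{d-2} \ , \qquad \max_iT_i>T_* \ .
\end{equation}
This covers non-uniform strings, single black holes and arrays of black holes, whether or not they are connected to a known branch. In particular, there is an upper bound on the total mass of localized black holes that fit on a given cylinder, regardless of their number.

By \eqref{komar} the entropies satisfy $\sum_iT_iS_i=\Omega_pQ/(8\pi G_{\rm N})$. For a non-uniform solution with a single temperature we thus also get the bound $S<\Omega_pF_*/(8\pi G_{\rm N}T_*)$.

The Uniqueness Hypothesis of \cite{HO1,HO2} asserts that $M$ and $n$ determine the solution. It fails when Kaluza-Klein bubbles are allowed \cite{EHO}. Our results show that for spherically symmetric solutions it is true on the entire line $n=1/(d-2)$, and for all $M\geq M_*$.

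\subsection{The proposed scenarios}

Scenarios II, V and VI of \cite{HO2} each contain a non-uniform string branch that continues to infinite mass. They were already disfavored by the numerical results for $d=4,5$. By \eqref{region} they are excluded for every $d\geq4$, as is any other scenario with such a branch. For the same reason, the nearly linear relation between $TS$ and $M$ observed in \cite{HO2} cannot describe a branch of solutions for all large $M$.

The Tension Bound also constrains the entropy along any branch with a single temperature. The first law and the Smarr formula give $d\log S/d\log M=(d-1)/(d-2-n)$ at fixed $L$ \cite{HO1,HO2}. If $S_{\rm u}(M)$ is the entropy of the uniform string, then on any non-uniform branch parametrized by its mass
\begin{equation}
\frac{d\log(S/S_{\rm u})}{d\log M}=\frac{d-1}{d-2-n}-\frac{d-2}{d-3}<0 \ .
\end{equation}
Every such branch therefore loses entropy relative to the uniform string as its mass increases.

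\section{Discussion and conclusions}
\label{secconcl}

We have proved two kinds of results for static, neutral and spherically symmetric black objects on cylinders. The first is that the uniform string is the only solution above the mass \eqref{Mstar} or below the temperature \eqref{Tstar}. This settles the conjecture of \cite{APW} within this class, for all $d\geq4$. The second is that the uniform string is the unique solution of maximal relative tension, with the deficit of any other solution given by the identity \eqref{czid}.

Two limitations should be stated. First, our constants are far from optimal. The known non-uniform solutions for $d=4,5$ have masses of at most several times the Gregory-Laflamme mass, so the true threshold is presumably at a horizon radius of order $L$ in these dimensions. Much of the loss occurs in \eqref{Ybound}, where we allow $\tau$ to be as large as \eqref{disc} permits.

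Second, we have not proved the conjecture without spherical symmetry. The solutions of \cite{EHO} show that it then needs some other hypothesis, a natural one being that the Kaluza-Klein circle is not contractible. Whether that condition implies uniqueness at large mass, or even spherical symmetry itself, is left open.

\appendix

\section{Two gradient bounds}
\label{appgrad}

In this appendix we prove \eqref{gradb}. Both bounds are applications of the Bochner formula of a kind that is standard for static metrics and Einstein warped products, see e.g.\ \cite{AM,CSW}.

\subsubsection*{The sphere radius}

Consider the three-dimensional Riemannian metric $N^2dt_E^2+g_{ab}\,dx^adx^b$, with Ricci tensor $R_{ij}$ and Laplacian $\Delta_3$. The vacuum equations read
\begin{equation}
R_{ij}=\frac pr\,\nabla_i\nabla_jr \ , \qquad \Delta_3r=\frac{p-1}{r}\big(1-|\nabla r|^2\big) \ .
\end{equation}
The function $|\nabla r|^2$ equals $1$ on the axis, by smoothness, and tends to $1$ at infinity. If it exceeds $1$ somewhere, it attains its maximum at a point with $r>0$. By assumption (i) this is a smooth interior point of the three-dimensional geometry, even if it lies on a horizon.

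At that point $\nabla|\nabla r|^2=0$, and hence $R_{ij}\nabla^ir\nabla^jr=0$. The Bochner formula becomes
\begin{equation}
\frac12\Delta_3|\nabla r|^2=|\nabla\nabla r|^2+\frac{p-1}{r^2}\,|\nabla r|^2\big(|\nabla r|^2-1\big)>0 \ ,
\end{equation}
which is impossible at a maximum. Thus $|\nabla r|\leq1$.

\subsubsection*{The lapse}

On a slice of constant $t$, with Laplacian $\Delta_d$, the vacuum equations are $R_{ij}=N^{-1}\nabla_i\nabla_jN$ and $\Delta_dN=0$. Where $N>0$ the Bochner formula gives
\begin{equation}
\Delta_d|\nabla N|^2-\frac1N\,\nabla N\cdot\nabla|\nabla N|^2=2|\nabla\nabla N|^2\geq0 \ .
\end{equation}
Since $|\nabla N|\to0$ at infinity, the strong maximum principle places its maximum on a horizon. Thus $|\nabla N|\leq\max_i\kappa_i$.

\section{Comparison with known results}
\label{appcheck}

The two computations in this appendix are checks on the identities \eqref{czid} and \eqref{Hid}. They are not used in the proofs.

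\subsubsection*{Small black holes}

A small black hole is approximated by the $(d+1)$-dimensional Schwarzschild metric. In units of its horizon radius, $N^2=1-x$ with $x=R^{-p}$, and $r=R\sin\vartheta$. Here $W$ has no interior critical points, and $Q=\frac p2\int_0^\pi\sin^p\vartheta\,d\vartheta$. One finds
\begin{align}
\int W(e_2u)^2\,dA
&=\frac p4\int_0^\pi d\vartheta\int_0^1dx\,\frac{\sin^p\vartheta\,\cos^2\vartheta}{1-x+\frac14x^2\sin^2\vartheta}\nonumber\\
&=\frac p4\int_0^\pi d\vartheta\,\sin^p\vartheta\,\cos\vartheta\,\log\frac{1+\cos\vartheta}{1-\cos\vartheta}
=\frac{Q}{p+1} \ ,
\end{align}
where the last step is an integration by parts. Inserting this in \eqref{czid} with $\chi=0$ gives $c_z=c_t/p$, that is $n=0$. This is the known value for small black holes \cite{HO1}.

\subsubsection*{The Gregory-Laflamme mode}

For a small perturbation of the uniform string, put $\delta u=u-\av u$. To first order \eqref{Zeq} gives $Z-\av Z=2\gamma Z\nu\,\delta u$. To second order the integral of \eqref{Hid} is then
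\begin{equation}
\int H'\,dw=\int W\left[|\nabla\delta u|^2-\frac{2(d-1)(d-3)\,\nu^2}{r^2}\,(\delta u)^2\right]dA \ ,
\end{equation}
with $\nu=(d-3)/\big(2(d-2)(r/r_0)^{d-3}-(d-1)\big)$. The potential agrees with that of the master equation for the Gregory-Laflamme mode found by Kol and Sorkin \cite{KS}, see eqs.~(3.12)--(3.15) of \cite{Kol06}.

\begin{thebibliography}{99}

\bibitem{HO1}
T.~Harmark and N.~A. Obers, ``New phase diagram for black holes and strings on cylinders,'' hep-th/0309116.

\bibitem{KSP}
B.~Kol, E.~Sorkin and T.~Piran, ``Caged black holes: Black holes in compactified spacetimes I -- theory,'' hep-th/0309190.

\bibitem{HO2}
T.~Harmark and N.~A. Obers, ``Phase structure of black holes and strings on cylinders,'' hep-th/0309230.

\bibitem{Gubser}
S.~S. Gubser, ``On non-uniform black branes,'' {\em Class. Quant. Grav.} {\bf 19} (2002) 4825, hep-th/0110193.

\bibitem{Wiseman}
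T.~Wiseman, ``Static axisymmetric vacuum solutions and non-uniform black strings,'' {\em Class. Quant. Grav.} {\bf 20} (2003) 1137, hep-th/0209051.

\bibitem{GL}
R.~Gregory and R.~Laflamme, ``Black strings and p-branes are unstable,'' {\em Phys. Rev. Lett.} {\bf 70} (1993) 2837, hep-th/9301052.

\bibitem{DHMO}
O.~J.~C. Dias, T.~Harmark, R.~C. Myers and N.~A. Obers, ``Multi-black hole configurations on the cylinder,'' arXiv:0706.3645.

\bibitem{KW}
H.~Kudoh and T.~Wiseman, ``Connecting black holes and black strings,'' hep-th/0409111.

\bibitem{KMA}
M.~Kalisch, S.~M\"ockel and M.~Ammon, ``Critical behavior of the black hole/black string transition,'' arXiv:1706.02323.

\bibitem{ELMST}
R.~Emparan, R.~Luna, M.~Mart\'inez, R.~Suzuki and K.~Tanabe, ``Phases and stability of non-uniform black strings,'' arXiv:1802.08191.

\bibitem{Kol02}
B.~Kol, ``Topology change in general relativity and the black-hole black-string transition,'' hep-th/0206220.

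\bibitem{APW}
E.~Albertini, D.~Platt and T.~Wiseman, ``Towards a uniqueness theorem for static black holes in Kaluza-Klein theory with small circle size,'' arXiv:2410.20967.

\bibitem{AP}
E.~Albertini and D.~Platt, ``Local uniqueness of the Black String with small circle size,'' arXiv:2505.04573.

\bibitem{EHO}
H.~Elvang, T.~Harmark and N.~A. Obers, ``Sequences of bubbles and holes: New phases of Kaluza-Klein black holes,'' {\em JHEP} {\bf 01} (2005) 003, hep-th/0407050.

\bibitem{Israel}
W.~Israel, ``Event horizons in static vacuum space-times,'' {\em Phys. Rev.} {\bf 164} (1967) 1776.

\bibitem{AM}
V.~Agostiniani and L.~Mazzieri, ``On the geometry of the level sets of bounded static potentials,'' arXiv:1504.04563.

\bibitem{Kol06}
B.~Kol, ``The power of action: `The' derivation of the black hole negative mode,'' hep-th/0608001.

\bibitem{Stern}
D.~Stern, ``Scalar curvature and harmonic maps to $S^1$,'' arXiv:1908.09754.

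\bibitem{CSW}
J.~Case, Y.-J. Shu and G.~Wei, ``Rigidity of quasi-Einstein metrics,'' arXiv:0805.3132.

\bibitem{KS}
B.~Kol and E.~Sorkin, ``LG (Landau-Ginzburg) in GL (Gregory-Laflamme),'' {\em Class. Quant. Grav.} {\bf 23} (2006) 4563, hep-th/0604015.

\end{thebibliography}

\end{document}
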